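# JSJ tori with at most two punctures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that surgery on a hyperbolic knot in $S^3$ gives an irreducible manifold, each of whose JSJ tori meets the core of the surgery at most twice. We show that there are at most six JSJ pieces, unless there are seven and they form a linear chain. Examples with six pieces are known. With no assumption on the remaining tori, we show that the twice-punctured JSJ tori are dual to a path with at most six edges or a tripod with at most five.

## §1. Introduction

Let $K$ be a hyperbolic knot in $S^3$ with exterior $M$. Let $K(r)=M\cup V$ be the result of $r$-surgery, and let $K^*$ be the core of the attached solid torus $V$. If $K(r)$ is irreducible, it contains a minimal family of disjoint incompressible tori which cut it into atoroidal and Seifert fibered pieces [JS, Jo]. These are its *JSJ tori* and *JSJ pieces*, and the dual graph is its *JSJ graph*. A torus in $K(r)$ is *$n$-punctured* if it meets $V$ in $n$ meridian disks.

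Motegi asked whether the number of JSJ pieces of $K(r)$ has a universal bound; see [Ts, ARR, ET]. The question has been approached by fixing the number of punctures.

Once-punctured tori come from genus one Seifert surfaces. Tsutsumi [Ts] proved that $K$ bounds at most seven disjoint nonparallel such surfaces, and Valdez-Sánchez [V] obtained the sharp bound five. Aranda, Ramírez-Losada and Rodríguez-Viorato [ARR] obtained the bound six for twice-punctured tori that are *nested*, that is, whose dual graph is a path. In the other direction, Eudave-Muñoz and Teragaito [ET] constructed infinitely many surgeries with six JSJ pieces, separated by five twice-punctured tori. They suggested that five tori is the maximum in general.

The results of [V] and [ARR] do not cover JSJ graphs that branch, or families in which both kinds of tori occur. Here we treat all configurations with at most two punctures.

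**Theorem 1.1.** *Let $K$ be a hyperbolic knot in $S^3$ with $K(r)$ irreducible. Suppose the family of JSJ tori can be placed so that each member is at most twice-punctured. Then one of the following holds.*

(1) *$K(r)$ has at most six JSJ pieces.*

(2) *$K(r)$ has seven JSJ pieces, and its JSJ graph is a path.*

The examples in [ET] attain the bound in (1). We do not decide whether (2) occurs, so the optimal bound under this hypothesis is determined only to within one. Nor do we answer Motegi's question for tori with arbitrarily many punctures. However, the main step of the proof does not require the other JSJ tori to have few punctures. A *tripod* is a tree with exactly three leaves.

**Theorem 1.2.** *Let $K$ be a hyperbolic knot in $S^3$ with $K(r)$ irreducible. The dual graph of any family of disjoint twice-punctured JSJ tori is a path with at most six edges or a tripod with at most five edges. In particular, no four of these tori bound pairwise disjoint submanifolds.*

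The bound for paths is contained in [ARR]. What is new is the restriction on branching. It confirms the value five suggested in [ET] for every family of twice-punctured JSJ tori that is not nested.

We use graphs of intersection, in the tradition of [GLi, S]. As in [Ts, V], we intersect all the tori at once with a meridional planar surface coming from thin position. Suppose a face of the resulting planar graph lies on one side of a twice-punctured torus. We show that the more JSJ tori lie on that side, the more of the edges of the face are prevented from bordering a bigon on the other side. An Euler characteristic count then limits the number of tori.

Section 2 sets up the graphs and relates their faces to Seifert fibrations. Section 3 studies the faces on one side of a twice-punctured torus. Section 4 contains the count, and the two theorems are proved in Section 5.

## §2. Preliminary lemmas

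Write $Y=K(r)$, and let $\mathcal J$ be its family of JSJ tori. We may assume that $\mathcal J$ has at least two members, so no piece is $T^2\times I$. By [GLu], a non-integral toroidal surgery on a hyperbolic knot is a union of two Seifert fibered spaces along one torus. Hence $r$ is an integer.

Let $N$ be a component of $Y$ cut along some of its JSJ tori, and let $\widehat T$ be a component of $\partial N$. A slope on $\widehat T$ is *fibered on the $N$ side* if it is the fiber slope of some Seifert fibration of the piece of $N$ adjacent to $\widehat T$. Note that $\pi_1N$ is torsion free.

**Lemma 2.1.** *Let $P=\pi_1\widehat T\subset\pi_1N$.*

(1) *No slope on a JSJ torus is fibered on both sides.*

(2) *Let $1\ne y\in P$. Suppose that $y$ is freely homotopic in $N$ into another component of $\partial N$, or that $zyz^{-1}=y^{\pm1}$ for some $z\in\pi_1N\setminus P$. Then the slope of $y$ is fibered on the $N$ side.*

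(3) *At most one slope on $\widehat T$ is a proper power in $\pi_1N$, and such a slope is fibered on the $N$ side.*

*Proof.* Part (1) follows from the minimality of $\mathcal J$.

In (2) there is an essential singular annulus in $N$ with one end on $y$. Minimize its intersection with the JSJ tori. The part adjacent to $y$ is then essential in its piece, so that piece is Seifert fibered [JS, Jo]. If its base orbifold is hyperbolic, $y$ is a power of the fiber. Otherwise the piece is the twisted $I$-bundle over the Klein bottle, and equals $N$. In this case
$$\pi_1N=\langle a,b\mid aba^{-1}=b^{-1}\rangle,\qquad P=\langle a^2,b\rangle .$$
The equation $zyz^{-1}=y^{\pm1}$ forces $y$ to be a power of $a^2$ or of $b$. These are the fibers of the two fibrations.

For (3), a proper root of a primitive element of $P$ lies outside $P$, so (2) applies. Only the twisted $I$-bundle has two fiber slopes, and there $b$ is not a proper power. ∎

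Fix a nonempty subfamily of $\mathcal J$ whose members are at most twice-punctured. For a member $\widehat T$ write $T=\widehat T\cap M$, and let $\mathcal T$ be the set of these surfaces.

Since $M$ is hyperbolic, no JSJ torus can be isotoped off $K^*$. If $\widehat T$ is nonseparating, then $H_1(Y)\cong\mathbb Z$ is generated by $K^*$, and $\widehat T\cdot K^*=\pm1$. Thus the nonseparating members are once-punctured, the separating ones are twice-punctured, and these numbers are minimal. Since $Y$ is irreducible, a compression of $T$ would reduce the number of punctures. So each $T$ is incompressible in $M$, and hence also $\partial$-incompressible.

By thin position [Ga, §4(A)], there is a planar surface $Q\subset M$ with nonempty meridional boundary, transverse to $\bigcup\mathcal T$, such that

- each component of $\partial Q$ meets each boundary component of each $T$ once;
- each arc of $Q\cap T$ is essential in both surfaces.

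By an isotopy we remove all circles of intersection that bound disks in $Q$.

The arcs of intersection are called *edges*. An edge on $T$ is a *loop* if both its ends lie on one component of $\partial T$, and is *spanning* otherwise. These two words always refer to $T$ and not to $Q$.

Every loop is essential in $\widehat T$, and so has a slope. Otherwise an innermost inessential loop would enclose the other puncture. The two punctures carry equally many loops, so there would be a smaller inessential loop inside it. Loops at different punctures are disjoint, so they have the same slope. Two spanning edges $e,e'$ which are not parallel in $T$ form an essential cycle in $\widehat T$, whose slope we denote by $[e,e']$.

For $\mathcal S\subset\mathcal T$, let $G(\mathcal S)$ be the graph in the sphere $\widehat Q$ whose vertices are the disks capping off $\partial Q$, and whose edges are those lying on members of $\mathcal S$. A *region* is a component $R$ of $M$ cut along $\mathcal S$. The annuli of $R\cap\partial M$ are its *tubes*. Adding the corresponding segments of $V$ to $R$ gives a component $\widehat R$ of $Y$ cut along the closed tori. If $\mathcal S=\{T\}$ with $T$ twice-punctured, the two regions are the *sides* of $T$, and each has a single tube. In every other kind of region, each tube joins two different components of $\partial\widehat R$.

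A *face* of $G(\mathcal S)$ is a disk component of $Q$ cut along $\mathcal S$. Its boundary alternates between edges and *corners*, which run along tubes. Its *length* is its number of edges, and is at least two. A *bigon* is a face of length two. If $\mathcal S$ is enlarged, each face is subdivided by arcs into smaller faces, and the subdivision has a dual tree.

**Lemma 2.2.**

(1) *If one edge of a bigon is a loop, then so is the other, and their slopes are fibered on the side containing the bigon. Hence no loop has bigons on both sides.*

(2) *Let $R$ be the region between two twice-punctured tori, and take two bigons in $R$ with spanning edges. If their edges on one torus are not parallel, then neither are their edges on the other, and the two resulting slopes are fibered on the $R$ side.*

(3) *Let $f$ be a face of $G(\{T\})$ in a side $W$ of a twice-punctured torus $T$. Then $f$ has an even number of loops. If it has none, its edges are not all parallel. If it has none and all but one of its edges are parallel, then the slope formed by its edges is a proper power in $\pi_1\widehat W$.*

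*Proof.* (1) The two corners lie on the same tube, so both edges are loops. Joining the corners across that segment of $V$ gives an embedded annulus in $\widehat R$. It is bounded by the two loops and contains the corresponding arc of $K^*$.

If its ends are on different components of $\partial\widehat R$, apply Lemma 2.1(2). Otherwise $R$ is a side of some $T$, and the annulus contains all of $K^*\cap\widehat R$. It cannot be boundary parallel, since $K^*$ cannot be isotoped off $\widehat T$. So it is essential, and Lemma 2.1(2) applies again. The last assertion follows from Lemma 2.1(1).

(2) The bigons and the two segments of $V$ give a free homotopy between the cycles on the two tori. Both tori are $\pi_1$-injective, so one cycle is essential exactly when the other is. Now use Lemma 2.1(2).

(3) Travel around $\partial f$. A spanning edge preserves the direction in which the tube is traversed, and a loop reverses it. So the number of loops is even.

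Suppose there are none, and let $\ell\ge2$ be the length of $f$. If all edges are parallel, they lie with the punctures in a disk in $\widehat T$. As in Scharlemann's argument [S], a neighborhood of the union of this disk, $V\cap\widehat W$ and $f$ is a punctured lens space of order $\ell$. This is impossible, as $Y$ is irreducible and toroidal.

Finally, suppose all edges but one, $e$, are parallel to $h$. Let $t\in\pi_1\widehat W$ be represented by the arc $K^*\cap\widehat W$ closed up along $h$. Reading around $\partial f$ shows that the cycle $h\cup e$ represents $t^{\pm\ell}$. ∎

Choose a point of $\widehat Q$ off $G(\mathcal S)$, and regard its complement as the plane. An *innermost component* of $G(\mathcal S)$ is one that encloses no other component. Its bounded complementary disks contain no vertices, hence no circles of intersection, and so they are faces.

## §3. Small sides

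Let $T\in\mathcal T$ be twice-punctured. We call a side of $T$ *small* if it contains a face of $G(\{T\})$.

**Lemma 3.1.** *At least one side of $T$ is small. If $W$ is small, then the interior of $\widehat W$ contains at most two members of $\mathcal J$.*

*Proof.* Every vertex of $G(\{T\})$ has valency two, so an innermost component is a cycle bounding a face. This proves the first assertion.

Let $D$ be a face in $W$. The surface $\partial W$ has genus two. The curve $\partial D$ is essential in it, since it meets $T$ and the tube in essential arcs. Cutting $W$ along $D$ leaves one or two irreducible submanifolds of $S^3$, each bounded by a torus.

If one of these were not a solid torus, its boundary would be incompressible in $M$. It would not be parallel to $\partial M$, since $T$ cannot lie in a collar of $\partial M$. This contradicts the hyperbolicity of $M$. Thus $W$ is a genus two handlebody (compare [Ts, §3]). As $\widehat W$ is obtained from $W$ by adding a 2-handle, every Dehn filling of $\widehat W$ has Heegaard genus at most two.

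We may assume that the piece $X$ of $\widehat W$ adjacent to $\widehat T$ has another boundary component. If $X$ is hyperbolic, fill $\widehat T$ so that it remains hyperbolic. If $X$ is Seifert fibered, its base has orbifold Euler characteristic at most $-1/2$. In that case fill along a slope at distance at least three from the fiber. The base remains hyperbolic, and the fiber slopes on the other boundary components are unchanged.

In both cases the members of $\mathcal J$ inside $\widehat W$ are exactly the JSJ tori of the filled manifold. By Kobayashi's classification [Ko], a closed Haken manifold of Heegaard genus two has at most two JSJ tori. ∎

**Lemma 3.2.** *A small side $W$ of $T$ cannot contain disjoint sides $W_1,W_2$ of two other twice-punctured tori $T_1,T_2\in\mathcal T$.*

*Proof.* Suppose it does. Let $R$ be the region bounded by $T,T_1,T_2$. It has one tube for each pair of these tori. Cut a face $D\subset W$ along its edges on $T_1\cup T_2$, and consider the dual tree.

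Faces in $W_1\cup W_2$ have length at least two, so they are not leaves. Consecutive edges of a face in $R$ lie on different tori. Hence a leaf is a bigon in $R$ with one edge on $T$ and one on some $T_i$. Its edge on $T_i$ is a loop at the puncture $u_i$ where the tube from $T$ ends.

Delete the leaves. The surviving faces in $R$ keep all their neighbors. So a vertex of valency at most one in the remaining tree is a face $f$ in some $W_i$. If $f$ has length $\ell$, then at least $\ell-1$ of its edges border deleted bigons, and so are loops at $u_i$.

On the other hand $f$ has exactly $\ell$ edge ends at $u_i$, one for each corner. Therefore $2(\ell-1)\le\ell$, and $f$ is a bigon. Now a loop has bigons on both sides, contrary to Lemma 2.2(1). ∎

Let $D$ be a face of $G(\{T\})$ in $W$. An edge of $D$ is *good* if it is spanning, or is a loop whose slope is fibered on the $W$ side. Write $\ell=\ell(D)$ for the length of $D$ and $\nu=\nu(D)$ for its number of good edges.

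**Lemma 3.3.**

(1) *We always have $\ell+\nu\ge4$.*

(2) *If $W$ contains a member of $\mathcal T$ other than $T$, then $\ell\ge3$, $\nu\ge2$ and $\ell+\nu\ge6$.*

*Proof.* (1) If $\ell=2$, both edges are good by Lemma 2.2(1). If $\ell=3$, some edge is spanning by Lemma 2.2(3).

(2) Let $T'$ be the other member, and cut $D$ along $T'$. The dual tree has at least two leaves. Each leaf is a bigon with one edge on $T'$ and one on $T$, and the latter is good by Lemma 2.2(1). Thus $\nu\ge2$, and it remains to consider $\ell\le3$.

Suppose $T'$ is once-punctured. Each corner of $D$ contains one endpoint of an edge on $T'$, so $\ell$ is even. If $\ell=2$, a loop on $T'$ has bigons on both sides, which is impossible.

Suppose $T'$ is twice-punctured, with side $W'\subset W$. The faces of $D$ in $W'$ have $\ell$ corners in total. As $\ell\le3$, there is only one such face $f$, and $D$ is obtained from $f$ by attaching a bigon along each edge. So $\nu=\ell$, and we need only exclude $\ell=2$.

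If $\ell=2$, the edges of $f$ are spanning by Lemma 2.2(1). By Lemmas 2.2(3) and 2.1(3), they are not parallel and their slope is fibered on the $W'$ side. By Lemma 2.2(2) it is fibered on the other side too, contrary to Lemma 2.1(1). ∎

**Lemma 3.4.** *If $W$ contains two twice-punctured members of $\mathcal T$ other than $T$, then $\nu\ge6$.*

*Proof.* By Lemma 3.2 these tori $T_1,T_2$ have sides $W_1\subset W_2\subset W$. Let $R_1$ be the region between $T_1$ and $T_2$, and $R_2$ the region between $T_2$ and $T$. All faces below lie in $D$.

Call an edge on $T_2$ *exposed* if the face on its $R_2$ side is a bigon. The other edge of that bigon is a good edge of $D$. So it suffices to find six exposed edges. Lemmas 2.1(1) and 2.2(1),(2) give the following.

$(*)$ *Bigons in $R_1$ with an exposed edge have spanning edges, and their edges on $T_1$ are mutually parallel.*

**Case 1.** *Some face in $R_2$ is not a bigon.*

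Cut $D$ along $T_2$, and delete the bigons in $R_2$ from the dual tree. The remaining tree has at least two leaves. Each is a face $D'$ in $W_2$ with all but one of its edges exposed. It is enough to show that $\ell(D')\ge4$.

Otherwise, by Lemma 3.3(2) and its proof, $D'$ consists of a face $f$ of length three in $W_1$ and three bigons in $R_1$. By $(*)$, two edges of $f$ are spanning and parallel. By Lemmas 2.2(3) and 2.1(3), the third is spanning, is not parallel to them, and forms with them a slope fibered on the $W_1$ side. By Lemma 2.2(2) this slope is also fibered on the $R_1$ side, a contradiction.

**Case 2.** *Every face in $R_2$ is a bigon.*

Then $D\cap W_2$ is a single disk with $\ell$ edges, all exposed. Suppose $\ell\le5$. The faces in $W_1$ have $\ell$ corners in total, so there are at most two of them. If there were only one, all faces in $R_1$ would be bigons, and $(*)$ would contradict Lemma 2.2(3).

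Hence there are two faces $f,f'$ in $W_1$. They are joined by a face $g\subset R_1$ of length four, and all other faces in $R_1$ are bigons. Let $e\subset f$ and $e'\subset f'$ be the edges of $g$ on $T_1$, and let $a,a'$ be its edges on $T_2$. Choose a bigon $b\subset R_1$, and let $h$ be its edge on $T_1$.

By $(*)$, every edge of $f$ or $f'$ other than $e,e'$ is parallel to $h$. By Lemma 2.2(3), $e$ and $e'$ are spanning and not parallel to $h$, and both $[h,e]$ and $[h,e']$ are proper powers in $\pi_1\widehat W_1$. By Lemma 2.1(3) they are the same slope $\sigma$, which is fibered on the $W_1$ side.

It follows that $e$ and $e'$ are parallel. Indeed, cutting $T_1$ along $h\cup e$ leaves an annulus. If $e'$ crossed this annulus, then $[h,e']$ would be at distance one from $[h,e]$. So $e'$ is parallel to $h$ or to $e$, and the first has been excluded.

The union of $b$ with the two segments of $V$ in $\widehat R_1$ is contractible, and meets each $\widehat T_i$ in a contractible set. Use it as base point for $\pi_1\widehat R_1$, with subgroups $P_i=\pi_1\widehat T_i$. Corners then represent the identity, and oriented edges on $T_i$ represent elements of $P_i$.

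Orient $\partial g$, so that it reads $e,a,e',a'$. Let $x\in P_1$ and $y,y'\in P_2$ be the elements given by $e,a,a'$. The slope $\sigma$ of $x$ is not fibered on the $R_1$ side, so $x\notin P_2$ by Lemma 2.1(2). Each spanning edge of $g$ passes from one tube of $R_1$ to the other. Hence $a,a'$ are both loops or both spanning.

Suppose they are loops. Then they lie at different punctures, so $y'=y^{\pm1}$. Also $e$ and $e'$ are traversed in opposite directions. Therefore
$$xyx^{-1}y'=1 .$$
By Lemma 2.1(2) the slope of $a$ is fibered on the $R_1$ side. Since $a$ is exposed, it is fibered on the $R_2$ side as well, a contradiction.

Suppose they are spanning. Then $e,e'$ are traversed in the same direction, and so are $a,a'$. Therefore $xyxy'=1$. Put $z=xy\notin P_2$. Then
$$z^2=(y')^{-1}y\in P_2 ,$$
and $z^2\ne1$ because the group is torsion free. Thus $a,a'$ are not parallel, and $z^2$ has slope $[a,a']$. Since $z$ commutes with $z^2$, this slope is fibered on the $R_1$ side. Both edges are exposed, so by Lemma 2.2(2) it is fibered on the $R_2$ side as well. This contradiction shows that $\ell\ge6$. ∎

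Define the *weight* $s$ of a small side $W$ as follows. It is $3$ if Lemma 3.4 applies to $W$, it is $2$ if Lemma 3.3(2) applies but Lemma 3.4 does not, and it is $1$ otherwise. By Lemma 3.1, if $W$ contains no once-punctured member of $\mathcal T$, then $s$ is the number of members in $W$, counting $T$. Checking the three values of $s$ in Lemmas 3.3 and 3.4, we obtain the following.

**Proposition 3.5.** *Every face of $G(\{T\})$ in a small side of weight $s$ satisfies*
$$(3-s)\ell+\nu\ge6\qquad\text{and}\qquad(3-s)\ell+2\nu\ge8 .$$

## §4. Disjoint small sides

Let $T_1,\dots,T_d\in\mathcal T$ be twice-punctured, with pairwise disjoint small sides $W_1,\dots,W_d$ of weights $s_1,\dots,s_d$. Let $F_1,\dots,F_j\in\mathcal T$ be once-punctured tori lying outside these sides. Let $\mathcal S$ consist of all the $T_i$ and $F_i$. Regions of $\mathcal S$ other than the $W_i$ are called *outer*.

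**Lemma 4.1.** *If $j\ge1$ or $d\ge3$, then the edges of every bigon in an outer region are loops. If $j\ge1$ or $d\ge4$, then no face in an outer region has length three.*

*Proof.* Form a graph with a vertex for each boundary component of each $\widehat R$, where $R$ is outer, and with an edge for each tube of these regions. The knot $K^*$ visits each $\widehat W_i$ once and crosses each $\widehat F_i$ once. So this graph is a cycle of length $d$ if $j=0$, and a disjoint union of paths if $j\ge1$.

A face determines a closed walk of the same length in this graph. Under the first hypothesis, a closed walk of length two goes out and back along one tube, so the edges of the face are loops. Under the second, there is no closed walk of length three. ∎

**Proposition 4.2.**

(1) *If $j=0$ and $d=3$, then $s_1+s_2+s_3\le5$.*

(2) *If $j\ge1$ or $d\ge4$, then $j+\sum_{i=1}^d(s_i+1)\le7$. In particular $d\ge4$ is impossible.*

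*Proof.* Let $\Lambda$ be an innermost component of $G(\mathcal S)$, with $n$ vertices. Since $r$ is integral, $\Lambda$ has $n$ edges on each $T_i$ and $n/2$ edges on each $F_i$.

Give a side of an edge of $\Lambda$ the value $1/\ell$ if it lies on a bounded face of length $\ell$, and the value $0$ otherwise. Let $\delta(e)$ be $1$ minus the sum of the values of the two sides of $e$. The values around each bounded face add up to $1$, so Euler's formula gives
$$\sum_e\delta(e)=n-1. \tag{4.1}$$

Put $m=3$ in case (1) and $m=4$ in case (2). By Lemma 4.1, an outer face which is not a bigon has length at least $m$. By Lemmas 4.1 and 2.2(1), the edges of an outer bigon are loops fibered on the outer side. Hence, by Lemma 2.1(1), a good edge does not border an outer bigon.

For a bounded face $D$ of $\Lambda$ in $W_i$, we therefore have
$$\sum_{e\subset D}\delta(e)\ \ge\ \ell-1-\frac{\ell-\nu}{2}-\frac{\nu}{m}
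=\frac{\ell}{2}-1+\nu\Big(\frac12-\frac1m\Big).$$
By Proposition 3.5 the right side is at least $c_i\ell$, where
$$c_i=\frac{s_i}{6}\ \text{ if } m=3,\qquad c_i=\frac{s_i+1}{8}\ \text{ if } m=4 .$$
An edge on $T_i$ whose $W_i$ side is not on a bounded face has $\delta(e)\ge1/2\ge c_i$. So the edges on $T_i$ contribute at least $c_in$ to (4.1).

An edge on $F_i$ is a loop, and does not have bigons on both sides. Hence $\delta(e)\ge1-\frac12-\frac14=\frac14$, and each $F_i$ contributes at least $n/8$.

Now (4.1) gives $\sum s_i<6$ in case (1), and $j+\sum(s_i+1)<8$ in case (2). ∎

## §5. The JSJ graph

*Proof of Theorem 1.2.* Take $\mathcal T$ to be the given family. Its members are separating, so the dual graph $\Gamma$ is a tree. By Lemma 3.1, each edge of $\Gamma$ has at most two other edges on one of its sides. So if $\Gamma$ is a path, it has at most six edges.

Otherwise $\Gamma$ has a vertex of valency $d\ge3$. Let $T_1,\dots,T_d$ be the tori at this vertex, and let $W_i$ be the side of $T_i$ facing away from it. The other side of $T_i$ contains two of the disjoint sides $W_k$, so by Lemma 3.2 it is not small. Hence every $W_i$ is small.

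By Lemma 3.2 again, the branch of $\Gamma$ corresponding to $W_i$ is a path, and it has $s_i$ edges. Proposition 4.2 gives $d=3$ and $s_1+s_2+s_3\le5$. ∎

It remains to deduce the main theorem.

**Theorem 1.1.** *Let $K$ be a hyperbolic knot in $S^3$ with $K(r)$ irreducible. Suppose the family of JSJ tori can be placed so that each member is at most twice-punctured. Then either $K(r)$ has at most six JSJ pieces, or it has seven and its JSJ graph is a path.*

*Proof.* Let $\mathcal T$ correspond to all of $\mathcal J$. Suppose it has $j$ once-punctured and $k$ twice-punctured members, and let $\Gamma$ be the tree dual to the latter. If $j=0$, then $\Gamma$ is the JSJ graph, and the result follows from Theorem 1.2.

Assume $j\ge1$. Then $b_1(Y)=1$, so the JSJ graph has exactly one cycle, formed by the $j$ nonseparating tori. Thus there are $j+k$ pieces, and we must show that $j+k\le6$. All the once-punctured tori lie in the region of a single vertex $v_0$ of $\Gamma$.

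If $k=0$, the members of $\mathcal T$ are disjoint nonparallel genus one Seifert surfaces for $K$, and $j\le5$ by [V, Theorem 1]. So assume that $v_0$ has valency $d\ge1$.

First suppose that no small side contains the region of $v_0$. Then the $d$ sides facing away from $v_0$ are small, and their weights add up to $k$. Proposition 4.2(2) gives $j+k+d\le7$, as required.

Now suppose that some small side $W$ contains the region of $v_0$, and choose $W$ maximal. Let $T$ be its bounding torus, and let $v$ be the vertex of $\Gamma$ adjacent to $T$ outside $W$. By maximality, each of the other tori at $v$ has a small side facing away from $v$. So there is a small side facing away from $v$ for each torus at $v$, and together these sides contain all of $\mathcal T$.

By Lemma 3.1 each of them contains at most three members of $\mathcal T$, counting its bounding torus. Hence $j+k\le6$ if $v$ has valency at most two. Otherwise $v$ has valency three, by Theorem 1.2. Since $W$ contains a once-punctured torus, its weight is at least two. Apply Proposition 4.2(1) to the three tori at $v$. The other two sides have total weight at most three, and so contain at most three members of $\mathcal T$ between them. Again $j+k\le6$. ∎

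## References

[ARR] R. Aranda, E. Ramírez-Losada and J. Rodríguez-Viorato, *A bound on the number of twice-punctured tori in a knot exterior*, arXiv:2304.09312.

[ET] M. Eudave-Muñoz and M. Teragaito, *Hyperbolic knots with a large toroidal surgery*, arXiv:2310.10087.

[Ga] D. Gabai, *Foliations and the topology of 3-manifolds. III*, J. Differential Geom. 26 (1987), 479–536.

[GLi] C. McA. Gordon and R. A. Litherland, *Incompressible planar surfaces in 3-manifolds*, Topology Appl. 18 (1984), 121–144.

[GLu] C. McA. Gordon and J. Luecke, *Non-integral toroidal Dehn surgeries*, Comm. Anal. Geom. 12 (2004), 417–485.

[JS] W. Jaco and P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 21 (1979), no. 220.

[Jo] K. Johannson, *Homotopy equivalences of 3-manifolds with boundaries*, Lecture Notes in Math. 761, Springer, 1979.

[Ko] T. Kobayashi, *Structures of the Haken manifolds with Heegaard splittings of genus two*, Osaka J. Math. 21 (1984), 437–455.

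[S] M. Scharlemann, *Smooth spheres in $\mathbb R^4$ with four critical points are standard*, Invent. Math. 79 (1985), 125–141.

[Ts] Y. Tsutsumi, *Universal bounds for genus one Seifert surfaces for hyperbolic knots and surgeries with non-trivial JSJT-decompositions*, Interdiscip. Inform. Sci. 9 (2003), 53–60.

[V] L. G. Valdez-Sánchez, *Seifert surfaces for genus one hyperbolic knots in the 3-sphere*, Algebr. Geom. Topol. 19 (2019), 2151–2231.
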